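\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\eps{\epsilon}
\def\vol{\mathrm{vol}}
\def\area{\mathrm{area}}
\def\dist{\mathrm{dist}}
\def\proof{\par\medskip\noindent {\bf Proof.}{\hskip1em}}
\def\qed{~\vrule height .9ex width .8ex depth -.1ex\par\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{ques}{Question}

\title{Scalar curvature and the continuity of the isoperimetric profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{quote}
{\small
ABSTRACT: We determine the orientable non compact manifolds of dimension $n\geq 3$ on which every complete metric with scalar curvature bounded below has a continuous isoperimetric profile. They are the 3-manifolds without handles at infinity. On these, the profile is locally H\"older continuous with exponent $2/3$.
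\par\medskip
R\'ESUM\'E : On d\'etermine les vari\'et\'es orientables non compactes de dimension $n\geq 3$ sur lesquelles toute m\'etrique compl\`ete \`a courbure scalaire minor\'ee a un profil isop\'erim\'etrique continu. Ce sont les vari\'et\'es de dimension 3 sans anses \`a l'infini. Le profil y est localement h\"old\'erien d'exposant $2/3$.}
\end{quote}

\section{Introduction}

\subsection{The problem}

The \emph{isoperimetric profile} of a Riemannian manifold $M$ assigns to each $v\in(0,\vol(M))$ the infimum $I_M(v)$ of the boundary areas of compact smooth domains of volume $v$. Nardulli and Pansu \cite{NP} found a complete 3-manifold for which this function is discontinuous, and asked under which conditions it is continuous. Their example is a chain of nilmanifolds whose scalar curvature tends to $-\infty$. This raises the following form of their question.

\begin{ques}\label{Q1}
On which manifolds does a lower bound on scalar curvature force the isoperimetric profile to be continuous?
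\end{ques}

No curvature assumption is needed when $M$ is compact, \cite{Gallot}, or has finite volume, \cite{NR}. In general some assumption is necessary even for surfaces, as shown by Papasoglu and Swenson, \cite{PS}.

Ritor\'e proved continuity when there is a strictly convex Lipschitz exhaustion function, \cite{Ritore}. This covers Hadamard manifolds and manifolds of positive sectional curvature.

When the Ricci curvature and the volumes of unit balls are bounded below, Mu\~noz Flores and Nardulli proved that the profile is locally H\"older continuous, \cite{MN}. In the same setting, Antonelli, Pasqualetto, Pozzetta and Semola obtained sharp second order differential inequalities, \cite{APPS}. These arguments rest on the Bishop-Gromov inequality or on Gromov-Hausdorff compactness. Neither is available under a scalar curvature bound.

In dimension 3, scalar curvature is known to control areas in other ways. Brendle and Chodosh \cite{BC} and Shi \cite{Shi} used the inverse mean curvature flow of Huisken and Ilmanen \cite{HI} to compare the profiles of asymptotically hyperbolic and asymptotically flat manifolds with those of the model spaces. A local version appears in \cite{AFNP}. Liokumovich and Maximo foliated closed 3-manifolds of positive scalar curvature by connected surfaces of controlled area, arranged along a graph, \cite{LM}.

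\subsection{The result}

Say that a 3-manifold $M$ has \emph{handles at infinity} if, outside every compact set, there is an embedded 2-sphere that does not separate $M$. This does not happen if $M$ is irreducible, or if $H_1(M;\Z/2)$ is finite, or if $M$ is an open subset of $S^3$. The following theorem answers Question \ref{Q1} for orientable manifolds of dimension at least 3.

\begin{thm}\label{main}
Let $M$ be a connected orientable non compact manifold of dimension $n\geq 3$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every complete metric on $M$ with scalar curvature bounded below has a continuous isoperimetric profile.
\item[(ii)] $n=3$ and $M$ has no handles at infinity.
\end{enumerate}
When (ii) holds, these profiles are locally H\"older continuous with exponent $2/3$. This remains true if the negative part of the scalar curvature merely lies in $L^\infty+L^{3/2}$.
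\end{thm}

Nothing is assumed about Ricci curvature, volumes of balls or existence of isoperimetric regions. The manifold of \cite{NP} has no handles at infinity. So its discontinuity could not have been produced with scalar curvature bounded below. On the other hand, the proof shows that for $n\geq4$, $\R^n$ carries a complete metric with scalar curvature $\geq1$ and discontinuous profile.

Adding a small volume to a domain is always cheap. The difficulty is to remove one. Our main estimate, Theorem \ref{removal}, says that in dimension 3 this can be done at the Euclidean price. For instance, if the scalar curvature is nonnegative and every sphere separates, then any volume $\sigma$ can be removed from any bounded domain $\Omega$ while increasing its boundary area by at most $C\sigma^{2/3}$, with $C$ universal.

To prove this, we let a surface grow from a point by inverse mean curvature flow, in the ambient manifold, and remove from $\Omega$ what it sweeps. As in \cite{BC} and \cite{Shi}, the flow bounds the integral of the squared mean curvature. The new observation is that both the cost and the gain of the removal are governed by the area of the part of the surface that lies in $\Omega$. The shape of $\partial\Omega$ plays no role. Since the weak flow may jump over all of $\Omega$, or to infinity, we run it in short steps and control the jumps by hand. Since the region ahead of the surface may break into pieces, we follow only one of them, and we give up what has been removed whenever the flow becomes inefficient.

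The counterexamples follow the scheme of \cite{AMN} and \cite{NP}, with nilmanifolds replaced by connected sums of spheres along expander graphs. Such manifolds are known to be hard to cut, see \cite{PS}, \cite{LM}, and \cite{Montezuma} for trees.

\begin{ques}
When the scalar curvature is nonnegative and every sphere separates, can one take the Euclidean value $C=(36\pi)^{1/3}$ in the estimate above?
\end{ques}

\begin{ques}
In case (ii) of Theorem \ref{main}, is the profile differentiable almost everywhere?
\end{ques}

\section{Isoperimetry under a scalar curvature bound}

\subsection{Removing a prescribed volume}

In this section, $(M,g)$ is a complete connected orientable 3-manifold, compact or not, with scalar curvature $R$. We write $|X|$ for volume and $P(X)$ for perimeter, and refer to \cite{Maggi} for sets of finite perimeter. We often use submodularity,
\[
P(X\cup X')+P(X\cap X')\leq P(X)+P(X').
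\]
A \emph{domain} is a closed subset, possibly unbounded, which is a 3-dimensional submanifold with smooth compact boundary. The mean curvature $H$ of its boundary is the sum of the principal curvatures, positive for small balls. We write $H_\pm=\max\{\pm H,0\}$.

Fix $\kappa\geq0$ and set
\[
q=\max\{0,-R-\kappa^2\},\qquad Q=\int_M q^{3/2}.
\]
Call an embedded sphere \emph{small} if $\kappa^2$ times its area is less than 1. Let $b=b_\kappa(M)$ be the largest number of disjoint small spheres whose union has connected complement. We assume that $b$ and $Q$ are finite.

\begin{thm}\label{removal}
There is a universal constant $C$ with the following property. Let $\Omega\subset M$ be a bounded set of finite perimeter, let $0<\sigma\leq|\Omega|$, and set
\[
\Theta=1+b+Q+\kappa^2P(\Omega)+\kappa^3\sigma.
\]
Then there is a set $\Omega'\subset\Omega$ such that
\[
|\Omega\setminus\Omega'|=\sigma\qquad\textrm{and}\qquad P(\Omega')\leq P(\Omega)+C\,\Theta^{1/3}\sigma^{2/3}.
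\]
\end{thm}

The power $1/3$ of $b$ is optimal, see Section \ref{union}. From now on, $\Omega$ is identified with its set of points of density 1.

\subsection{Reduction to approximate volumes}

It is enough to hit the volume within a factor 3.

\begin{prop}[Approximate removal]\label{window}
There is a universal constant $C_0$ such that, if $|\Omega|>3\sigma>0$, some set $F\subset\Omega$ satisfies
\[
\sigma\leq|F|\leq3\sigma,\qquad P(\Omega\setminus F)\leq P(\Omega)+C_0\,\Theta^{1/3}\sigma^{2/3}.
\]
\end{prop}

\medskip\noindent{\bf Proof of Theorem \ref{removal}, assuming Proposition \ref{window}.}
Set $\Omega_0=\Omega$ and $\sigma_0=\sigma$. Given $\Omega_j$ and $0<\sigma_j\leq|\Omega_j|$, apply the proposition to $\Omega_j$ with parameter $\sigma_j/4$. This gives a set $F_j$. Put $\Omega_{j+1}=\Omega_j\setminus F_j$ and $\sigma_{j+1}=\sigma_j-|F_j|$. Then $0<\sigma_{j+1}\leq\frac34\sigma_j$.

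Let $x$ be the maximum of $P(\Omega_j)-P(\Omega)$ over $0\leq j\leq J$. Summing a geometric series gives
\[
x\leq C'(\Theta+\kappa^2x)^{1/3}\sigma^{2/3}
\]
with $C'$ universal. Since $\kappa^3\sigma\leq\Theta$, we get $\kappa^2x\leq C'(\Theta+\kappa^2x)^{1/3}\Theta^{2/3}$. So $\kappa^2x$ is at most a universal multiple of $\Theta$, and $x\leq C\Theta^{1/3}\sigma^{2/3}$ for all $J$. By lower semicontinuity, $\Omega'=\bigcap_j\Omega_j$ works.\qed

\subsection{Four lemmas on domains}

\begin{lem}[Cost of a removal]\label{cost}
If $V\subset V'$ have finite perimeter, then
\[
P(\Omega\setminus V')-P(\Omega\setminus V)\leq P(V')-P\big(V\cup(V'\setminus\Omega)\big).
\]
In particular, if $V_i\supset V$, $|V_i\setminus V|\to0$ and $P(V_i)\to P(V)$, then $\limsup P(\Omega\setminus V_i)\leq P(\Omega\setminus V)$.
\end{lem}

\proof
Apply submodularity to $V'$ and $V\cup(M\setminus\Omega)$. The last statement follows from lower semicontinuity, because $V\cup(V_i\setminus\Omega)$ converges to $V$.\qed

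\begin{lem}[Smoothing]\label{smooth}
(i) A closed region $V$ with compact boundary of class $C^1\cap W^{2,2}$ lies in the interior of domains whose boundaries converge to $\partial V$ in $C^1$ and in $W^{2,2}$.

(ii) Let $V$ and $Z$ be domains with transverse boundaries. There are domains $K_i\supset V\cup Z$ which differ from $V\cup Z$ only in shrinking neighborhoods of $\partial V\cap\partial Z$, such that $P(K_i)\to P(V\cup Z)$ and the integral of $H_+^2$ over the new part of $\partial K_i$ tends to $0$.
\end{lem}

\proof
For (i), write $\partial V$ as a graph over a smooth surface, mollify, and add a small constant.

For (ii), let $f_1,f_2$ be defining functions of $V$ and $Z$, negative inside. Let $\psi$ be smooth, even and convex, with $\psi(x)=|x|$ for $|x|\geq\delta$. Consider the set where
\[
f=\tfrac12\big(f_1+f_2-\psi(f_1-f_2)\big)\leq0.
\]
It contains $V\cup Z$. The gradient of $f$ is a convex combination of $\nabla f_1$ and $\nabla f_2$, so it is bounded away from 0 near the corner. The term of $\nabla^2f$ involving $\psi''$ is negative semidefinite. Hence $H$ is bounded above independently of $\delta$ on the new part of the boundary, which has area $O(\delta)$.\qed

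\begin{lem}[Thin tubes]\label{tube}
Let $L\subset M$ be compact and $A,W,\sigma>0$. For all small enough $d>0$, every domain $E$ with $\partial E\subset L$, $\area(\partial E)\leq A$ and $\int_{\partial E}H^2\leq W$ satisfies
\[
|\{0<\dist(\cdot,E)<3d\}|\leq\sigma.
\]
\end{lem}

\proof
Embed a neighborhood of $L$ isometrically in a Euclidean space. Simon's monotonicity inequality, \cite[(1.3)]{Simon}, gives $c>0$ depending only on $L$ such that, for small $d$ and $x\in\partial E$,
\[
d^{-2}\area(\partial E\cap B(x,d))+\int_{\partial E\cap B(x,d)}H^2\geq c.
\]
So a maximal family of disjoint $d$-balls centered on $\partial E$ has at most $(Ad^{-2}+W)/c$ members. The concentric balls of radius $5d$ cover the tube, whose volume is therefore $O(Ad+Wd^3)$.\qed

The next lemma cuts off the ends of $M$. It uses completeness, but no curvature bound.

\begin{lem}[Cutting off infinity]\label{ends}
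Every bounded subset of $M$ lies in the interior of a compact domain $G$ such that $\int_{\partial G}H_-^2\leq1$.
\end{lem}

\proof
If $M$ is compact, take $G=M$. Otherwise, let $G_0$ be a compact domain containing the closure of the given set in its interior. Let $\rho\geq0$ be a smooth proper function vanishing on $G_0$, with $|\nabla\rho|\leq1$. Let $\ell$ be a large regular value of $\rho$. Set $h(s)=4/(\ell-s)$, and minimize
\[
\mathcal{F}(G)=P(G)+\int_Gh(\rho)
\]
among sets $G_0\subset G\subset\{\rho<\ell\}$. Close to $\{\rho=\ell\}$, the divergence of $\nabla\rho/|\nabla\rho|$ exceeds $-h(\rho)$. So intersecting with $\{\rho<s\}$, for $s$ close to $\ell$, decreases $\mathcal{F}$. Hence a minimizer $G$ exists and stays away from $\{\rho=\ell\}$. By regularity for the obstacle problem, $\partial G$ is $C^{1,1}$, and $H\geq-h(\rho)$ almost everywhere.

Let $p(s)$ be the area of $\partial G\cap\{\rho>s\}$ and $m(s)=\int_{G\cap\{\rho>s\}}h(\rho)$. Comparing $G$ with $G\cap\{\rho<s\}$ gives $p(s)+m(s)\leq\area(G\cap\{\rho=s\})$ for almost every $s>0$. By the coarea formula, $h\,(p+m)\,ds\leq-dm$. Multiply by $h^2$ and integrate by parts, using $(h^2)'=h^3/2$. This yields $\int_0^\ell h^3p\,ds\leq h(0)^2m(0)$. Therefore
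\[
\int_{\partial G}h(\rho)^2=h(0)^2P(G)+\frac12\int_0^\ell h^3p\,ds\leq h(0)^2\mathcal{F}(G)\leq\frac{16}{\ell^2}\,\mathcal{F}(G_0).
\]
The right hand side tends to 0 as $\ell\to\infty$. Conclude with Lemma \ref{smooth}(i).\qed

\subsection{Inverse mean curvature flow}

We recall what we need from \cite{HI}; see also \cite[Section 2]{Xu}. Let $E$ be a compact domain in a complete connected non compact 3-manifold whose ends are metric cones. By \cite[Theorem 3.1]{HI}, there is a proper, locally Lipschitz weak solution $u$ of inverse mean curvature flow starting from $E$. Write
\[
U_t=\{u<t\},\quad U_t^+=\mathrm{int}\{u\leq t\},\quad\Sigma_t=\partial U_t,\quad w(t)=\int_{\Sigma_t}H^2 .
\]
Here $U_0$ is the interior of $E$. The following properties hold.

\begin{enumerate}
\item[(F1)] Each $\Sigma_t$ is a $C^{1,\alpha}$ surface with bounded weak mean curvature, hence of class $W^{2,2}$, and $\area(\Sigma_t)\leq e^t\area(\Sigma_0)$. As $s\downarrow t$, $\Sigma_s$ converges to $\partial U_t^+$ in $C^1$. For almost every $t>0$, $H=|\nabla u|>0$ almost everywhere on $\Sigma_t$. See \cite[Section 1 and Lemma 5.1]{HI}.
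\item[(F2)] If $U_0\subset V\subset U_t$, then $P(U_t)\leq P(V)+\int_{U_t\setminus V}|\nabla u|$. If $U_t\subset V\subset U_t^+$, then $P(U_t^+)\leq P(V)$. These are instances of the variational principle that defines weak solutions, \cite[Section 1]{HI}.
\item[(F3)] Every component of $U_t$ or $U_t^+$ meets $U_0$. For $t>0$, the complement of $\overline{U_t}$ has no relatively compact component. See \cite[Property 1.4 and Lemma 4.2]{HI}.
\item[(F4)] By \cite[Growth Formula 5.7]{HI}, for $0\leq s<t$,
\[
w(t)-w(s)\leq\int_s^t\Big(4\pi\chi(\Sigma_{t'})-\frac12w(t')-\int_{\Sigma_{t'}}R\Big)dt'.
\]
\end{enumerate}

In (F4), $E$ need not be outward minimizing. The flow starts by jumping to the minimizing hull of $E$, which does not increase $\int H^2$.

The flow only depends on the metric outside $E$. So it also makes sense for an unbounded domain $E$, provided that the rest of the manifold has conical ends: replace $E$ by any compact connected manifold with the same boundary.

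\subsection{Treatment of one short flow}

We return to $M$. Let $E$ be a connected domain with $\area(\partial E)\leq A$, and let $0<\tau\leq\log2$. Write $d_E=\dist(\cdot,E)$. Let $d>0$ be such that $d_E\geq3d$ somewhere.

Choose a connected open set $D$ with smooth boundary such that
\[
\{d_E\leq2d\}\subset D\subset\{d_E<3d\}.
\]
Equip $D$ with a complete metric $g'\geq g$ which equals $g$ on $\{d_E\leq2d\}$ and has conical ends. For instance, if $x$ is the distance to $\partial D$, interpolate near $\partial D$ between $g$ and $x^{-4}dx^2+x^{-2}g_{\partial D}$. This cutoff is borrowed from \cite{HI} and \cite{Xu}. Run the flow from $E$ in $(D,g')$ up to the time
\[
T=\sup\big\{t\in[0,\tau]\,;\,U_t\subset\{d_E<d/2\}\big\}.
\]
It may happen that $T=0$. For $t\leq T$, the set $\overline{U_t}$ lies in $\{d_E\leq d/2\}$, where $g'=g$.

Let $p$ be the largest number of components of $M\setminus\overline{U_t}$ for $0<t\leq T$, with $p=1$ if $T=0$. By (F3), each such component contains points with $d_E>2d$. Thus
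\begin{equation}\label{balls}
\textrm{each component contains a ball } B(y,d/2) \textrm{ with } d_E(y)=d.
\end{equation}
In particular $p$ is finite. Finally, set
\begin{equation}\label{defB}
B=8\pi(1+b)+(16\pi+2)\kappa^2A,\qquad r(t)=\area(\Sigma_t\cap\Omega).
\end{equation}

\begin{prop}[One short flow]\label{flow}
(i) For $0\leq t\leq T$,
\[
w(t)\leq\max\{w(0),4B\}+\int_{U_t\setminus U_0}q^{3/2}+8\pi(p-1)\tau.
\]

(ii) If $w\leq W$ on $[0,T]$, then for $0\leq s\leq t\leq T$,
\[
P(\Omega\setminus U_t)-P(\Omega\setminus U_s)\leq\int_s^tr,\qquad|\Omega\cap(U_t\setminus U_s)|\geq W^{-1/2}\int_s^tr^{3/2}.
\]

(iii) If $T<\tau$, the connected open set $U^+=U_T^+\subset D$ has a point with $d_E\geq d/2$ in its closure. Moreover $P(U^+)\leq P(V)$ whenever $U_T\subset V\subset U^+\cap\{d_E<d\}$.
\end{prop}

\proof
(i) Let $0<t\leq T$. The surface $\Sigma_t$ is orientable and has area at most $2A$. The set $U_t$ is connected. For each component of $M\setminus\overline{U_t}$, select one of its boundary components. The union of the other components of $\Sigma_t$ has connected complement in $M$. So $\Sigma_t$ contains at most $b+p$ small spheres. It contains at most $2\kappa^2A$ other spheres. Hence
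\[
\chi(\Sigma_t)\leq2(b+p+2\kappa^2A).
\]
Next, $-R\leq\kappa^2+q$. For almost every $t$, the H\"older and Young inequalities give
\[
\int_{\Sigma_t}q\leq\Big(\int_{\Sigma_t}\frac{q^{3/2}}{H}\Big)^{2/3}w(t)^{1/3}\leq\int_{\Sigma_t}\frac{q^{3/2}}{H}+\frac14w(t).
\]
By (F1) and the coarea formula, for every Borel function $\phi\geq0$,
\begin{equation}\label{coarea}
\int_s^t\Big(\int_{\Sigma_{t'}}\frac{\phi}{H}\Big)dt'\leq\int_{U_t\setminus U_s}\phi.
\end{equation}
Set $y(t)=w(t)-\int_{U_t\setminus U_0}q^{3/2}-8\pi(p-1)t$. Since $y\leq w$, (F4) implies
\[
y(t)-y(s)\leq\int_s^t\Big(B-\frac y4\Big)\qquad\textrm{for all }0\leq s<t\leq T.
\]
So $y$ has no upward jumps, and it does not increase on intervals where $y\geq4B$. Therefore $y\leq\max\{y(0),4B\}$.

(ii) Apply Lemma \ref{cost} to $U_s\subset U_t$, and (F2) to $V=U_s\cup(U_t\setminus\Omega)$. This gives
\[
P(\Omega\setminus U_t)-P(\Omega\setminus U_s)\leq\int_{\Omega\cap(U_t\setminus U_s)}|\nabla u|=\int_s^tr.
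\]
By H\"older's inequality, $r(t)^{3/2}\leq W^{1/2}\int_{\Sigma_t\cap\Omega}H^{-1}$ for almost every $t$. Now use (\ref{coarea}).

(iii) For $t>T$, the connected set $U_t$ meets the compact set $\{d_E=d/2\}$. Let $t\downarrow T$ and use (F1). For the last statement, (F2) gives
\[
P(U^+)\leq P_{g'}(U^+)\leq P_{g'}(V)=P(V).\qed
\]

\subsection{Proof of Proposition \ref{window}}

\noindent{\bf The constants.}
Set
\[
W=C_1\Theta,\qquad a=W^{1/3}\sigma^{2/3},\qquad\lambda=\frac a\sigma=\sqrt{\frac Wa},\qquad A=P(\Omega)+5a,
\]
and define $B$ by (\ref{defB}). Since $\kappa^2a=W^{1/3}(\kappa^3\sigma)^{2/3}\leq C_1^{1/3}\Theta$, we can fix a universal $C_1$ so large that
\begin{equation}\label{WB}
4B+Q+3\leq W.
\end{equation}
We prove the proposition with $C_0=6C_1^{1/3}$. Assume by contradiction that no $F\subset\Omega$ with $\sigma\leq|F|\leq3\sigma$ satisfies $P(\Omega\setminus F)\leq P(\Omega)+6a$.

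We shall keep track of two disjoint subsets of $\Omega$: a part $S$ that is spared, and a part $Y$ that is still to be explored. The rest is removed. Define
\[
f(S,Y)=|\Omega\setminus(S\cup Y)|,\qquad e(S,Y)=P(S)+P(Y)-P(\Omega)-\lambda f(S,Y).
\]
If $e\leq3a$ and $f\leq3\sigma$, then $P(S\cup Y)\leq P(\Omega)+6a$. So our assumption implies
\begin{equation}\label{gap}
e(S,Y)\leq3a\ \textrm{ and }\ f(S,Y)\leq3\sigma\quad\Longrightarrow\quad f(S,Y)<\sigma\ \textrm{ and }\ P(Y)\leq P(\Omega)+4a.
\end{equation}

Let $G$ be given by Lemma \ref{ends} for $\Omega$. Let $Z$ be the closure of $M\setminus G$, and $Z_1,\ldots,Z_m$ its components. The numbers $z_j=\int_{\partial Z_j}H_+^2$, computed with the outer normal of $Z_j$, have sum at most 1.

Let $L$ be a compact connected domain containing the 2-neighborhood of $G$. Choose $d\leq1/3$ as in Lemma \ref{tube} for $L,A,W,\sigma$. Let $N$ be the largest cardinality of a subset of $L$ whose points are at mutual distances $\geq d/2$. Then choose $\tau\in(0,\log2]$ and numbers $\eps_k>0$ such that
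\[
8\pi N(N+1)\tau\leq1,\qquad2A\tau\leq\frac a2,\qquad\sum_{k\geq0}\eps_k\leq\min\Big\{1,\frac a2\Big\}.
\]

\medskip\noindent{\bf The induction.}
We construct connected domains $E_0\subset E_1\subset\cdots$, whose boundaries lie within distance 1 of $G$, and sets $S_k\subset\Omega\cap E_k$.

Call an index $k$ \emph{exceptional} if $E_{k+1}$ contains a point at distance $\geq d/2$ from $E_k$. By connectedness, $E_{k+1}$ then contains a point at distance exactly $d/2$ from $E_k$. Such points lie in $L$, and those attached to distinct indices are at distance $\geq d/2$. So there are at most $N$ exceptional indices. Let $n_k$ be the number of those less than $k$.

With $Y_k=\Omega\setminus E_k$, we require the following.
\begin{enumerate}
\item[(a)] $|Y_k|>2\sigma$ and $f(S_k,Y_k)<\sigma$.
\item[(b)] $e(S_k,Y_k)\leq\frac52a+\sum_{i<k}\eps_i$.
\item[(c)] $\area(\partial E_k)\leq A$.
\item[(d)] $\displaystyle\int_{\partial E_k}H^2\leq4B+\int_{E_k}q^{3/2}+\sum_{Z_j\subset E_k}z_j+8\pi N\tau\,n_k+\sum_{i<k}\eps_i$.
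\end{enumerate}

Let $E_0$ be a very small geodesic ball in the interior of $G$, and $S_0=\Omega\cap E_0$. Then $e(S_0,Y_0)\leq2\,\area(\partial E_0)$, and $\int_{\partial E_0}H^2$ is close to $16\pi<4B$. So (a) to (d) hold for $k=0$.

Suppose that $E=E_k$ and $S_k$ have been constructed. By (\ref{WB}), the right hand side of (d) is at most $W$. So Lemma \ref{tube} gives
\begin{equation}\label{thin}
|\{0<d_E<3d\}|\leq\sigma.
\end{equation}
By (a), $d_E\geq3d$ somewhere. We pass from $k$ to $k+1$ in three steps.

\medskip\noindent{\bf Step 1: flowing.}
Run the short flow from $E$. By (\ref{balls}), $p\leq N$. So (d), Proposition \ref{flow}(i) and (\ref{WB}) show that $w\leq W$ on $[0,T]$. Let $Y=\Omega\setminus U_T$. We choose a set $S$ according to two cases.

If $r\geq a$ on $(0,T)$, let $S=S_k$. As $\lambda W^{-1/2}=a^{-1/2}$, Proposition \ref{flow}(ii) gives
\[
e(S,Y)-e(S_k,Y_k)\leq\int_0^T\big(r-a^{-1/2}r^{3/2}\big)\leq0.
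\]

Otherwise, $r(t)<a$ for some $t\in(0,T)$. Let $S=\Omega\cap U_t$. In other words, we give up all that has been removed before this time. By \cite[Theorem 16.3]{Maggi},
\[
P(\Omega\cap U_t)+P(\Omega\setminus U_t)=P(\Omega)+2r(t).
\]
So Proposition \ref{flow}(ii) gives $e(S,Y)\leq2a+2A\tau\leq\frac52a$.

In both cases, (a) and (\ref{thin}) give $f(S,Y)<2\sigma$ and $|\Omega\setminus S|>\sigma$. Using (\ref{gap}), we conclude that
\begin{equation}\label{afterflow}
e(S,Y)\leq\frac52a+\sum_{i<k}\eps_i,\qquad f(S,Y)<\sigma,\qquad|\Omega\setminus S|>\sigma.
\end{equation}

\medskip\noindent{\bf Step 2: jumping.}
By Lemma \ref{smooth}, enlarge $\overline{U_T}$ slightly to a domain whose boundary is transverse to $\partial Z$, and round its union with $Z$ to a domain $K_0$. One component of $K_0$ contains $U_T$, and the others are components of $Z$. Recall that $Z$ does not meet $\Omega$. By Lemmas \ref{cost} and \ref{smooth}, we can arrange that
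\[
e(S,\Omega\setminus K_0)\leq e(S,Y)+\frac{\eps_k}2,\qquad f(S,\Omega\setminus K_0)<\sigma,
\]
and that every union $K'$ of components of $K_0$ satisfies
\begin{equation}\label{Kprime}
\int_{\partial K'}H_+^2\leq w(T)+\sum_{Z_j\subset K',\ Z_j\not\subset E}z_j+\frac{\eps_k}2.
\end{equation}
(Absorbing the $Z_j$ imitates the treatment of horizons in \cite[Section 6]{HI}.)

Minimize perimeter among the sets $K\supset K_0$ such that $|\Omega\cap(K\setminus K_0)|\leq2\sigma$. Their complements lie in the compact set $G$, so minimizers exist. Choose a minimizer $K$ whose complement has least volume.

The set $K_0\cup(K\setminus\Omega)$ is a competitor. So Lemma \ref{cost} gives $P(\Omega\setminus K)\leq P(\Omega\setminus K_0)$. Hence $e(S,\Omega\setminus K)\leq3a$, and $f(S,\Omega\setminus K)<3\sigma$. By (\ref{gap}),
\begin{equation}\label{inactive}
|\Omega\cap(K\setminus K_0)|\leq f(S,\Omega\setminus K)<\sigma.
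\end{equation}
Thus the volume constraint is inactive, and $K$ locally solves the least area problem with obstacle $K_0$. By \cite[Theorem 1.3 and (1.15)]{HI}, $K$ can be taken closed with $C^{1,1}$ boundary, $H=0$ on $\partial K\setminus\partial K_0$, and almost everywhere on $\partial K\cap\partial K_0$ the mean curvatures of $\partial K$ and $\partial K_0$ agree and are nonnegative. The set $K_0\cup(M\setminus\Omega)$ is also a competitor. So, by (\ref{gap}),
\begin{equation}\label{areaK}
P(K)\leq P(\Omega\setminus K_0)\leq P(\Omega)+4a.
\end{equation}

Let $\hat E$ be the component of $K$ that contains $U_T$, and let $K'=K_0\cap\hat E$. Then $\int_{\partial\hat E}H^2$ is at most the right hand side of (\ref{Kprime}). Replacing $\hat E$ by $K'\cup(\hat E\setminus\Omega)$ inside $K$ produces a competitor, and $\Omega\setminus K'=\Omega\setminus K_0$. So Lemma \ref{cost} gives $P(\Omega\setminus\hat E)\leq P(\Omega\setminus K_0)$. Together with (\ref{inactive}), this yields
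\begin{equation}\label{afterjump}
e(S,\Omega\setminus\hat E)\leq e(S,Y)+\frac{\eps_k}2,\qquad f(S,\Omega\setminus\hat E)<\sigma.
\end{equation}

We claim that
\begin{equation}\label{progress}
\textrm{if }T<\tau,\textrm{ then }\hat E\textrm{ contains a point with }d_E\geq d/2.
\end{equation}
Suppose not. Proposition \ref{flow}(iii) gives $P(U^+)\leq P(\hat E\cap U^+)$. Since $\hat E$ is at positive distance from the rest of $K$, we have $P(\hat E\cap U^+)\leq P(K\cap U^+)$. By submodularity, $P(K\cup U^+)\leq P(K)$. By (\ref{thin}) and (\ref{inactive}), $K\cup U^+$ is a competitor. Our choice of $K$ then forces $U^+\subset K$. As $U^+$ is connected, its closure lies in $\hat E$. This contradicts Proposition \ref{flow}(iii) and proves the claim.

\medskip\noindent{\bf Step 3: choosing a branch.}
Let $X_1,\ldots,X_l$ be the components of $M\setminus\hat E$. They are at positive distance from each other, so
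\[
P(\Omega\setminus\hat E)=\sum_iP(\Omega\cap X_i).
\]
Suppose that $|\Omega\cap X_i|\leq2\sigma$ for all $i$. Starting from the pair $(S,\Omega\setminus\hat E)$, delete the sets $\Omega\cap X_i$ from the second member one at a time. At each deletion, $e$ does not increase and $f$ increases by at most $2\sigma$. By (\ref{gap}), $f$ stays below $\sigma$. At the end $f=|\Omega\setminus S|$, which contradicts (\ref{afterflow}).

So we may assume that $|\Omega\cap X_1|>2\sigma$. Put
\[
S_{k+1}=S\cup\bigcup_{i\geq2}(\Omega\cap X_i).
\]
The pair $(S_{k+1},\Omega\cap X_1)$ has the same $f$ as $(S,\Omega\setminus\hat E)$, and its $e$ is not larger. The set $M\setminus X_1$ is connected, and its boundary is part of $\partial\hat E\subset G$. Let $E_{k+1}$ be a very close approximation of $M\setminus X_1$ given by Lemma \ref{smooth}(i).

Then (a), (b) and (c) hold for $k+1$, by (\ref{afterflow}), (\ref{afterjump}), (\ref{areaK}) and Lemma \ref{cost}. To check (d), observe that $p>1$ only if $k$ is exceptional. Indeed, if $M\setminus\overline{U_t}$ is disconnected for some $t\leq T$, then $X_1$ lies in one of its components. Another component then lies in $E_{k+1}$, and (\ref{balls}) applies. So (d) for $k+1$ follows from (d) for $k$, Proposition \ref{flow}(i) and (\ref{Kprime}). This completes the induction.

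\medskip\noindent{\bf The contradiction.}
Let $k$ be an index which is not exceptional. By (\ref{progress}), the corresponding flow runs up to time $T=\tau$. Each of its surfaces $\Sigma_t$ separates the ball $E_0$ from $\Omega\setminus U_t$, which has volume greater than $\sigma$. Both sets lie in $L$. By the relative isoperimetric inequality in $L$, $\area(\Sigma_t)\geq\alpha$ for some $\alpha>0$ independent of $k$ and $t$. H\"older's inequality and (\ref{coarea}) give
\[
|L\cap(E_{k+1}\setminus E_k)|\geq|U_\tau\setminus U_0|\geq\tau\,\alpha^{3/2}W^{-1/2}.
\]
This holds for all but $N$ indices $k$, whereas $L$ has finite volume. Proposition \ref{window} is proved, and so is Theorem \ref{removal}.\qed

\subsection{H\"older continuity of the profile}

\begin{cor}\label{holder}
Let $M$ be a complete connected orientable 3-manifold such that $b_\kappa(M)$ and $Q$ are finite for some $\kappa\geq0$. Then $I_M$ is locally H\"older continuous with exponent $2/3$ on $(0,\vol(M))$.
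\end{cor}

\proof
The profile does not change if bounded sets of finite perimeter are allowed as competitors, see \cite{MN}. So Theorem \ref{removal} gives, for $0<v<v+\sigma<\vol(M)$,
\begin{equation}\label{down}
I_M(v)\leq I_M(v+\sigma)+C\big(1+b+Q+\kappa^2I_M(v+\sigma)+\kappa^3\sigma\big)^{1/3}\sigma^{2/3}.
\end{equation}

The opposite estimate is classical and holds on every manifold. Fix $0<v_0<v_1<\vol(M)$ and a compact domain $L$ with $|L|>v_1$. For small $s$, cover $L$ by $O(s^{-3})$ balls of radius $s$. If $|\Omega|\leq v_1$, one of these balls contains a volume at least $cs^3$ outside $\Omega$, where $c>0$ depends only on $L$ and $v_1$. Take $s=(\sigma/c)^{1/3}$. The union of $\Omega$ with a suitable concentric ball has volume exactly $|\Omega|+\sigma$. Hence, for $v\leq v_1$ and small $\sigma$,
\[
I_M(v+\sigma)\leq I_M(v)+C(L,v_1)\,\sigma^{2/3}.
\]
In particular $I_M$ is bounded on $[v_0,v_1]$, and (\ref{down}) completes the proof.\qed

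Thus, in dimension 3 and with scalar curvature bounded below, a discontinuity requires arbitrarily large systems of arbitrarily thin handles.

\section{Proof of Theorem \ref{main}}

\subsection{The case of a 3-manifold without handles at infinity}

\begin{lem}\label{spheres}
If a complete connected orientable 3-manifold $M$ has no handles at infinity, then $b_\kappa(M)=0$ for all large $\kappa$.
\end{lem}

\proof
A closed connected surface separates $M$ if and only if it has even intersection number with every loop. Let $K$ be a compact domain such that every sphere in $M\setminus K$ separates $M$. Let $K_t$, $0\leq t\leq1$, be the domains obtained by adding a thin collar to $K$.

Let $S$ be a sphere of very small area $\alpha$. By the coarea formula, some $\partial K_t$ meets $S$ transversally in circles of total length $O(\alpha)$. Each circle bounds a small disk in $\partial K_t$. These disks are nested or disjoint, and the sum of their areas is $O(\alpha^2)$. Perform surgery on $S$ along them, innermost first. We obtain spheres disjoint from $\partial K_t$, of total area $O(\alpha)$, whose sum is homologous to $S$.

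The spheres outside $K_t$ separate $M$. Those inside $K_t$ are cycles of small area in a fixed compact set, so they are null-homologous, \cite{FF}. Therefore $S$ separates $M$.\qed

If the negative part of $R$ lies in $L^\infty+L^{3/2}$, then $Q$ is finite for large $\kappa$. So Lemma \ref{spheres} and Corollary \ref{holder} show that (ii) implies (i), and prove the last two assertions of Theorem \ref{main}.

\subsection{A disjoint union of expanders}\label{union}

We now let $n\geq3$ be arbitrary and prepare the counterexamples.

\begin{prop}\label{expander}
For every $j\geq1$, there is a closed Riemannian $n$-manifold $N_j$, diffeomorphic to a connected sum of $k_j$ copies of $S^1\times S^{n-1}$, with scalar curvature $\geq2$ and volume $1+\frac1j$, such that $P(X)\geq|X|$ for every set $X\subset N_j$ with $|X|\leq1$.
\end{prop}

\proof
By \cite{GL}, the sphere $S^n$ minus three balls has a metric of positive scalar curvature which is a product near the boundary, and whose three boundary components are isometric round spheres. Call it a block. Take a family of 3-regular expander graphs, \cite{HLW}. Given such a graph with $\nu$ vertices, glue $\nu$ blocks along its edges, respecting orientations. The result is a connected sum of $\frac\nu2+1$ copies of $S^1\times S^{n-1}$.

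Its Cheeger constant is bounded below independently of $\nu$. Indeed, given a set $X$, let $\mathcal{A}$ be the family of blocks of which $X$ fills more than half. Use the relative isoperimetric inequalities in one block and in two adjacent blocks. They bound, by a constant times $P(X)$, both the volume of the symmetric difference of $X$ and $\bigcup\mathcal{A}$, and the number of edges leaving $\mathcal{A}$. By expansion, $\mathcal{A}$ or its complement has $O(P(X))$ members. So $X$ or its complement has volume $O(P(X))$.

Rescale to volume $1+\frac1j$. For large $\nu$, the scalar curvature becomes $\geq2$ and the Cheeger constant $\geq j$. If $|X|\leq1$, then
\[
P(X)\geq j\min\Big\{|X|,1+\frac1j-|X|\Big\}\geq|X|.\qed
\]

When $n=3$, these manifolds have $b_0=\frac\nu2+1$. Before rescaling, removing half of the volume costs an area comparable to $\nu$, that is, to $b_0^{1/3}\sigma^{2/3}$. So the power of $b$ in Theorem \ref{removal} cannot be lowered.

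\begin{prop}\label{disjoint}
Let $N_0$ be a complete connected non compact $n$-manifold with bounded curvature and positive injectivity radius. There is $c>0$ such that every bounded set $X\subset N=\coprod_{j\geq0}N_j$ with $|X|\leq1$ satisfies $P(X)\geq c|X|$.
\end{prop}

\proof
By additivity and Proposition \ref{expander}, we may assume that $X\subset N_0$. Balls of a small fixed radius in $N_0$ satisfy a uniform relative isoperimetric inequality. If $X$ fills less than half of each of them, sum this inequality over a cover of bounded multiplicity. Otherwise, by continuity, $X$ fills exactly half of some ball. Then $P(X)$ is at least a positive constant.\qed

\subsection{Surgery}

Assume that (ii) fails. We construct a metric on $M$ which contradicts (i).

\medskip\noindent{\bf The topology.}
Suppose first that $n=3$ and $M$ has handles at infinity. We claim that for every compact domain $K$ and every $k$, the set $M\setminus K$ contains a connected sum of $k$ copies of $S^1\times S^2$ with a ball removed.

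Choose inductively spheres $S_i\subset M\setminus K$ and loops $\gamma_i\subset M$ such that $S_i\cdot\gamma_i$ is odd and $S_i$ is disjoint from all earlier spheres and loops. The $S_i$ define independent linear forms on $H_1(M;\Z/2)$. The image of $H_1(M\setminus K;\Z/2)$ has finite codimension, and $M\setminus K$ has finitely many components. So some component $X$ contains $k$ of the spheres which are independent on $H_1(X;\Z/2)$. Their union does not separate $X$. A regular neighborhood of these spheres, of disjoint dual loops and of connecting arcs is the required submanifold.

Applying the claim repeatedly along an exhaustion, we write $M$ as the connected sum of a connected non compact manifold $N_0$ with the manifolds $N_j$, $j\geq1$. The sums are taken at a sequence of points of $N_0$ tending to infinity.

If $n\geq4$, let $N_0=M$. Surgery along $k_j$ disjoint circles, one in each summand, turns $N_j$ into $S^n$. Taking the connected sum of these spheres with $N_0$, at a sequence of points tending to infinity, gives back $M$.

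In both cases, $M$ is obtained from $N=\coprod_{j\geq0}N_j$ by a locally finite family of surgeries of codimension at least 3.

\medskip\noindent{\bf The metric.}
By \cite{Greene}, $N_0$ has a complete metric with bounded curvature and positive injectivity radius. Let $c$ be the constant of Proposition \ref{disjoint}.

We use Sweeney's quantitative form of the Gromov-Lawson construction, \cite{Sweeney}. It performs a connected sum, or a surgery of codimension at least 3, by changing the metric only in an arbitrarily thin tubular neighborhood. The glued piece has arbitrarily small volume, and the lower bound on scalar curvature decreases arbitrarily little.

Perform all the surgeries in this way, in disjoint open tubes with union $\mathcal{T}$. We can arrange that
\begin{itemize}
\item the total area of $\partial\mathcal{T}$ is at most $c/4$;
\item the total volume of the glued pieces is at most $1/2$;
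\item the volume of $\mathcal{T}$ and the sum of the diameters of the balls removed from $N_0$ are finite;
\item the lower bound on scalar curvature decreases by at most 1.
\end{itemize}
The resulting metric on $M$ is complete and has scalar curvature bounded below.

\medskip\noindent{\bf The discontinuity.}
The compact domains $N_j\setminus\mathcal{T}\subset M$ have volumes tending to 1 and boundary areas tending to 0. So $\liminf_{v\to1}I_M(v)=0$.

Now let $\Omega\subset M$ be a compact domain of volume 1. View $X=\Omega\cap(N\setminus\mathcal{T})$ as a subset of $N$. Its volume lies in $[\frac12,1]$, and its perimeter is at most $P(\Omega)+c/4$. Proposition \ref{disjoint} gives $P(\Omega)\geq c/4$. Hence $I_M(1)\geq c/4$, and $I_M$ is discontinuous at 1. Theorem \ref{main} is proved.\qed

If $N_0$ is $\R^n$ with a cylindrical end and scalar curvature $\geq2$, the metric just constructed has scalar curvature $\geq1$. For $n\geq4$, this is the example on $\R^n$ announced in the introduction.

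\noindent Keywords : Isoperimetric profile, Scalar curvature, Inverse mean curvature flow, Expander.

\noindent Mathematics Subject Classification : 53C21, 49Q20, 53E10.

\end{document}
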